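# A short proof of the classification of homotopy classes of bounded curvature paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala and Rubinstein classified the homotopy classes of plane paths with curvature at most 1 and prescribed end points and end directions. We give a short, self-contained proof of the full theorem. It includes the exact condition for an extra class to occur, the isolated points, and the description of the extra class by the region Ω. The proof uses two linear interpolations and one integral inequality.

## 1. The theorem

Identify the plane with $\mathbb C$. A *path* is a unit-speed curve $\gamma:[0,\ell]\to\mathbb C$, $\ell>0$, that is $C^1$ and piecewise $C^2$ and has absolute curvature at most 1. Equivalently, $\gamma'=e^{i\theta}$, where the *angle* $\theta$ is continuous and piecewise $C^1$ with $|\theta'|\le1$.

The *turning* of $\gamma$ is $\tau=\theta(\ell)-\theta(0)$, and its *amplitude* is $\max\theta-\min\theta$. We call $\gamma$ *narrow* if its amplitude is less than $\pi$, and *wide* otherwise. An *arc* is always an arc of a unit circle, turning left (L) or right (R).

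Fix points $x,y$ and unit vectors $X,Y$. Let $\Gamma$ be the space of paths from $x$ to $y$ with initial direction $X$ and final direction $Y$. It carries the $C^1$ topology, after rescaling domains to $[0,1]$. A *homotopy class* is a path component of $\Gamma$. A class is *free* if it contains arbitrarily long paths.

Closing up all paths by one fixed curve gives each a winding number. Let $\Gamma(n)$ be the set of paths with winding number $n$. Prescribing $n$ is the same as prescribing $\tau$. Since $\tau$ is continuous and takes a discrete set of values, each class lies in one $\Gamma(n)$.

Let $c_l(x)=x+iX$ and $c_r(x)=x-iX$ be the centres of the two unit circles tangent to $X$ at $x$. Define $c_l(y)$ and $c_r(y)$ likewise. *Condition D* of [2] requires

$$|c_l(y)-c_l(x)|<4\quad\text{and}\quad|c_r(y)-c_r(x)|<4,\tag{1}$$

together with one of the following.

- **(D1)** $\Gamma$ contains an arc shorter than $\pi$, or a concatenation of two such arcs with opposite orientations.
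- **(D2)** $\Gamma$ contains an LRL path and an RLR path, with all six arc lengths in $(0,\pi]$, that together bound a closed Jordan region $\Omega$.

Condition (D2) writes out the construction of $\Omega$ in [3]. The other proximity conditions of [2] cover the cases where D fails: A and B say that (1) fails, and C is the remaining case.

**Theorem** (Ayala–Rubinstein [2]). *The space $\Gamma$ is the disjoint union of the nonempty sets $\Gamma(n)$, $n\in\mathbb Z$.*

**(a)** *If D fails, each $\Gamma(n)$ is a single homotopy class, and it is free.*

**(b)** *If D holds, the same is true for all $n$ except one value $k$. The set $\Gamma(k)$ consists of exactly two classes: its narrow paths, which form a class $N$, and its wide paths, which form a free class.*

*Let $\tau_k$ be the turning on $\Gamma(k)$. The paths in $N$ are embedded and shorter than $2\pi-|\tau_k|$, and all other paths in $\Gamma$ have at least this length. So $N$ is not free, and $k$ is the winding number of the shortest path.*

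**(c)** *Under (D1), $N$ is a single isolated point of $\Gamma$. Under (D2),*

$$N=\{\text{embedded paths of }\Gamma\text{ in }\Omega\}=\{\text{paths of }\Gamma(k)\text{ in }\Omega\}.$$

In the notation of [2], the last statement says that $\Gamma(k)=\Delta(\Omega)\sqcup\Delta'(\Omega)$. Here $\Delta(\Omega)=N$, and the free class $\Delta'(\Omega)$ consists of the paths of $\Gamma(k)$ that leave $\Omega$.

If the constant path is admitted when $(x,X)=(y,Y)$, it is one more isolated point. Indeed, every other closed path is wide and so has length at least $\pi$.

### Previous work

Dubins [7] posed the problem and showed that paths with equal turning need not be homotopic. There are two known solutions.

Ayala and Rubinstein [2] cut a path into small fragments, deform it to a concatenation of arcs and segments, and reduce this to a length minimiser. Their proof depends on the classification of minimisers [1, 4] and on a separate study of $\Omega$ [3].

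Saldanha and Zühlke [9] determine the components when the curvature lies in an open interval, and sketch the changes needed for a closed interval. They obtain much more topological information, completed in [10], which we do not reprove. They work in Hilbert manifolds of curves. They treat amplitude greater than $\pi$ by attaching many figure eights and spreading them along the curve. Amplitudes less than $\pi$ and equal to $\pi$ each need a further analysis.

Later, Díaz and Ayala [6] described the endpoints satisfying D explicitly, and Chen, Wang and Lu [5] studied the set of attainable lengths.

### What is new

The contribution is the proof, which uses no result from these papers. It has three simplifications.

1. Wide paths are joined directly, by interpolating angle and speed and inserting three segments (§2). No normal form or approximation is needed.
2. A single inequality (§3) gives the threshold 4 and the length bound. It also gives a common axis over which all the relevant narrow paths are graphs, so that they too can be joined by interpolation (§4).
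3. The region $\Omega$ lies in the Minkowski sum of two S-shaped curves. The same inequality then identifies the paths in $\Omega$ (§6).

Several ideas are borrowed. Dividing paths by amplitude, inserting segments, and viewing narrow paths as graphs all appear in [9]. Stretching along opposite tangents is also used in [3]. Interpolating angles is the idea of the Whitney–Graustein theorem [11], and the secant argument in §6 is Hopf's [8].

## 2. Wide paths

**Lemma 1.** *Each $\Gamma(n)$ contains wide paths. They all lie in one homotopy class, which is free.*

*Proof.* At a point where the angle is $\varphi$, we may insert a straight segment of length $\lambda\ge0$ and translate the rest of the path by $\lambda e^{i\varphi}$. This operation is continuous. It preserves the curvature bound, the end directions and the turning.

Let $\pi/2<\beta<\pi$. The vectors $1,e^{i\beta},e^{2i\beta}$ cut the plane into three sectors of angle less than $\pi$. Expanding $z\in\mathbb C$ in the two vectors that bound its sector gives

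$$z=\lambda_0(z)+\lambda_1(z)e^{i\beta}+\lambda_2(z)e^{2i\beta},$$

where the $\lambda_j\ge0$ are continuous and vanish at $0$. Suppose a path has three marked points with angles $\varphi,\varphi+\beta,\varphi+2\beta$. Inserting segments of lengths $\lambda_j(e^{-i\varphi}z)$ at these points moves its endpoint by $z$. We call this *correcting the endpoint*.

Say that a path *rises* if $\theta(s')-\theta(s)>\pi$ for some $s<s'$. Say that it *falls* if $\theta(s')-\theta(s)<-\pi$ for some $s<s'$.

Let $\gamma_0,\gamma_1\in\Gamma(n)$ both rise. Choose their angles $\theta_0,\theta_1$ with the same initial value, and hence the same final value. For $\beta$ close to $\pi/2$, each $\gamma_j$ has three successive interior points with angles $\varphi_j,\varphi_j+\beta,\varphi_j+2\beta$. Reparametrise $\gamma_j$ piecewise linearly by $[0,4]$ so that these points occur at times $1,2,3$. If $v_j>0$ is the new speed, the curvature bound reads $|\theta_j'|\le v_j$. Put

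$$\theta_t=(1-t)\theta_0+t\theta_1,\qquad v_t=(1-t)v_0+tv_1.$$

Then $|\theta_t'|\le v_t$. So the curve starting at $x$ with velocity $v_te^{i\theta_t}$ traces a path, with the required end directions and turning. Its angles at times $1,2,3$ still increase in steps of $\beta$, so we can correct its endpoint to $y$. Nothing is inserted when $t=0$ or $t=1$. This gives a homotopy from $\gamma_0$ to $\gamma_1$.

In the same way, all falling paths in $\Gamma(n)$ are homotopic. Some path in $\Gamma(n)$ both rises and falls: take a full left circle, a full right circle and an arc with the required turning, and correct the endpoint. Hence all paths in $\Gamma(n)$ of amplitude greater than $\pi$ are homotopic.

Finally, a wide path has two points whose angles differ by exactly $\pi$. Inserting segments of equal length there deforms it within $\Gamma$ to arbitrarily long paths. If its amplitude is exactly $\pi$, pushing a small smooth bump into one of these segments makes the amplitude exceed $\pi$. ∎

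## 3. The inequality

Suppose the angle of a path has equal end values and range $[m,M]$. Then it crosses each level in $(m,M)$ at least twice. So for every continuous $f\ge0$ on $[m,M]$,

$$\int f(\theta)\,ds\ \ge\ \int f(\theta)\,|\theta'|\,ds\ \ge\ 2\int_m^M f(\varphi)\,d\varphi.\tag{2}$$

To apply this to any $\gamma\in\Gamma$, append the arc of length $|\tau|$ along which the angle returns to its initial value. The extended path $\gamma^*$ has length $\ell^*=\ell+|\tau|$ and the same range of angles $[m,M]$ as $\gamma$. Let

$$p=p(\gamma)=\int_0^{\ell^*}e^{i\theta}\,ds$$

be its displacement. The end directions of $\gamma^*$ agree, and the appended arc is centred at $c_r(y)$ or $c_l(y)$ according to the sign of $\tau$. Therefore

$$p=c_r(y)-c_r(x)\ \text{ if }\tau\ge0,\qquad p=c_l(y)-c_l(x)\ \text{ if }\tau\le0.\tag{3}$$

If $\gamma$ is narrow, then $p\ne0$ and $p$ has an argument in $[m,M]$. We can then rotate the plane and choose $\theta$ so that $p>0$ and $m\le0\le M$. We call this *standard position*.

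**Lemma 2.**

1. *If $\gamma$ has amplitude exactly $\pi$, then $|p|\ge4$.*
2. *Let $\gamma$ be narrow and in standard position, with $p=4\sin\delta$ and $0<\delta\le\pi/2$. Then $\ell^*\le4\delta$, and either $[m,M]\subset(-\delta,\delta)$ or $[m,M]=[-\delta,\delta]$.*

*Proof.* In both parts $h=(M-m)/2\le\pi/2$. Apply (2) to $\gamma^*$ with $f(\varphi)=\cos\big(\varphi-\frac{m+M}2\big)-\cos h$. This gives

$$(\ell^*-4h)\cos h\le|p|-4\sin h.$$

For $h=\pi/2$ this is part 1. In part 2 the right side is $4(\sin\delta-\sin h)$, which is at most $4(\delta-h)\cos h$ by concavity. Hence $\ell^*\le4\delta$.

Next take $f(\varphi)=\sin(\varphi-m)$ in (2). This gives $\sin\delta\,\sin(-m)\ge\sin^2h$. If $M\ge\delta$, we also have

$$\sin^2h\ \ge\ \sin^2\frac{\delta-m}2\ =\ \sin\delta\,\sin(-m)+\sin^2\frac{\delta+m}2.$$

Together these force $m=-\delta$ and $M=\delta$. The case $m\le-\delta$ follows by reflection. ∎

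## 4. Graphs

Let $G\subset\Gamma$ be the set of paths with $\operatorname{Re}\gamma'>0$ everywhere. These paths are narrow, and they are graphs over the real axis. From now on, LRL and RLR paths may have arcs of length zero.

**Lemma 3.** *Suppose $G\ne\emptyset$.*

1. *$G$ is path connected.*
2. *If there is a $\delta<\pi/2$ such that $|\theta|\le\delta$ on every path of $G$, then $G$ contains an LRL path and an RLR path.*
3. *The height of an LRL path of $G$ above any other path of $G$ is first nondecreasing and then nonincreasing. In particular it is nonnegative. Symmetrically, an RLR path of $G$ lies below every path of $G$.*
4. *If $G$ contains a path made of at most two arcs, it contains no other path.*

*Proof.* Take $x=0$, and let $\xi\in[0,B]$ be the abscissa, where $B=\operatorname{Re}y$. Describe a path of $G$ by the function $u(\xi)=\sin\theta$. Then $du/d\xi=d\theta/ds$ is the curvature, and the height of the path is

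$$H_u(\xi)=\int_0^\xi\frac{u}{\sqrt{1-u^2}}.$$

The integrand is strictly increasing in $u$. The set $G$ corresponds to the continuous, piecewise $C^1$ functions with

$$|u|<1,\qquad|u'|\le1,\qquad u(0)=\operatorname{Im}X,\qquad u(B)=\operatorname{Im}Y\tag{4}$$

that also satisfy $H_u(B)=\operatorname{Im}y$. Conditions (4) are convex. Uniform convergence among such functions gives $C^1$ convergence of the paths.

For $u(0)\le\mu\le u(B)+B$, consider the zigzag

$$z_\mu(\xi)=\max\big\{\min\{u(0)+\xi,\ \mu-\xi\},\ u(B)-B+\xi\big\}.$$

It has the prescribed end values and successive slopes $+1,-1,+1$. As $\mu$ grows, $z_\mu$ increases from the smallest 1-Lipschitz function with these end values to the largest.

*Part 1.* Given $u\in G$, choose $r$ with $\max|u|<r<1$, and let $\bar z_\mu$ be $z_\mu$ truncated to $[-r,r]$. Fix $t\in[0,1]$. The functions

$$(1-t)u+t\bar z_\mu$$

satisfy (4) and are continuous and nondecreasing in $\mu$. They are at most $u$ for the smallest $\mu$ and at least $u$ for the largest. So one of them, say $u_t$, has final height $\operatorname{Im}y$.

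The function $u_t$ is unique, because two ordered functions with the same final height coincide. Since $\mu$ ranges over a compact interval, uniqueness implies that $u_t$ is continuous in $t$. Now $u_0=u$, while $u_1$ depends only on $r$. Any two paths of $G$ admit a common $r$, so they are homotopic in $G$.

*Part 2.* Choose $r>\sin\delta$. Since $|u_1|\le\sin\delta$, no truncation occurs in $u_1$. So $u_1$ is a zigzag, that is, an LRL path. Reflection gives an RLR path.

*Part 3.* Let $z$ describe the LRL path. The function $z-u$ vanishes at both ends and is successively nondecreasing, nonincreasing and nondecreasing. So it is first $\ge0$ and then $\le0$. The derivative of $H_z-H_u$ has the same sign, and $H_z-H_u$ vanishes at both ends.

*Part 4.* The function of such a path is the smallest or the largest zigzag. Every other function satisfying (4) therefore has a different final height. ∎

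## 5. The classification

Narrow paths have $|\tau|<\pi$. So all narrow paths of $\Gamma$ have the same turning and the same $p$. Call $\Gamma$ *trapped* if it contains a narrow path and this path has $|p|<4$. We prove (a) and (b) with "trapped" in place of D, and then show that the two conditions agree.

**Step 1. If $\Gamma$ is not trapped, each $\Gamma(n)$ is a single free class.**

By Lemma 1, it suffices to deform a narrow path $\gamma$ with $|p(\gamma)|\ge4$ to a wide path. The vector $p(\gamma|_{[0,s]})$ is continuous in $s$ and tends to $0$ with $s$. So some initial piece $\sigma$ has $|p(\sigma)|=4$. We deform only $\sigma$, keeping its end points and end directions.

Put $\sigma$ in standard position, and reflect if necessary so that its initial and final angles satisfy $a\le b$. Since $\sigma$ is narrow, Lemma 2 with $\delta=\pi/2$ gives $|\theta|\le h_0$ on $\sigma$ for some $h_0<\pi/2$.

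For $h_0\le h\le\pi/2$, start at $x$ and follow three arcs along which the angle runs

$$a\to-h\to h\to b.$$

Insert a horizontal segment of length $4-4\sin h$ at the midpoint of the second arc, and call the result $\sigma_h$. The arcs of $\sigma_h^*$ cover the angles in $[-h,h]$ exactly twice, so

$$p(\sigma_h)=2\int_{-h}^he^{i\varphi}\,d\varphi+4-4\sin h=4.$$

Thus each $\sigma_h$ has the same end points and end directions as $\sigma$. By Lemma 3, $\sigma$ is homotopic to $\sigma_{h_0}$, and hence to the wide path $\sigma_{\pi/2}$.

**Step 2. If $\Gamma$ is trapped, the conclusions of (b) hold.**

Let $N$ be the set of narrow paths and let $\Gamma(k)$ contain it. Use standard position, with $p=4\sin\delta$ and $\delta<\pi/2$. By Lemma 2, every narrow path has $|\theta|\le\delta$. So $N=G$. In particular its paths are embedded, and it is path connected by Lemma 3.

By (3) and Lemma 2, no path of $\Gamma(k)$ has amplitude $\pi$. Since amplitude is continuous, $N$ is a homotopy class. All other paths of $\Gamma$ are wide, and Lemma 1 classifies them.

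It remains to compare lengths.

- A narrow path has $\ell+|\tau_k|\le4\delta<2\pi$, by Lemma 2.
- A wide path in $\Gamma(k)$ has $\ell+|\tau_k|\ge2\pi$, by (2) with $f=1$.
- A path outside $\Gamma(k)$ has $\ell\ge|\tau|\ge2\pi-|\tau_k|$.

**Step 3. $\Gamma$ is trapped if and only if D holds.**

The left centre $\gamma+i\gamma'$ has velocity $(1-\theta')\gamma'$. So if an LRL path in $\Gamma$ has a middle arc of length $\lambda$, with angle $\psi$ at its midpoint, then

$$c_l(y)-c_l(x)=4\sin(\lambda/2)\,e^{i\psi}.\tag{5}$$

The same formula holds for RLR paths with $c_r$ in place of $c_l$.

Suppose $\Gamma$ is trapped. Lemma 3 gives a narrow LRL path $w_+$ and a narrow RLR path $w_-$. Their arcs are shorter than $\pi$, so (5) gives (1). If one of the six arcs has length zero, (D1) holds. Otherwise $w_+$ is strictly above $w_-$ near both ends, where they curve in opposite directions. By Lemma 3(3) it is then strictly above $w_-$ everywhere between the ends, so (D2) holds.

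Conversely, suppose D holds. By (1) and (3), every path has $|p|<4$, so we need only find a narrow path. The path in (D1) is narrow.

Under (D2), suppose neither of the two given paths is narrow. By Lemma 2, both have amplitude greater than $\pi$. Let the LRL path have arc lengths $\lambda_1,\lambda_2,\lambda_3\in(0,\pi]$. Its amplitude is the largest of $\lambda_1,\lambda_2,\lambda_3$ and its turning $\lambda_1-\lambda_2+\lambda_3$. So its turning lies in $(\pi,2\pi)$. Likewise the turning of the RLR path lies in $(-2\pi,-\pi)$. This is impossible, since turnings in $\Gamma$ differ by multiples of $2\pi$.

This proves (a) and (b). ∎

## 6. The narrow class

We now prove (c). Keep standard position, with $x=0$ and $p=4\sin\delta$. Let $a,b\in[-\delta,\delta]$ be the initial and final angles of the narrow paths.

Under (D1), $N=G$ is a single point by Lemma 3(4). It is isolated because narrowness is an open condition.

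Now assume (D2). Formula (5) determines $\lambda\in(0,\pi]$ and $e^{i\psi}$, and these determine the lengths of the outer arcs modulo $2\pi$. So the two paths bounding $\Omega$ are the narrow paths $w_\pm$ of Step 3. By Lemma 3(3), every narrow path lies in $\Omega$. The next lemma gives the reverse inclusions.

**Lemma 4.** *Let $\gamma\in\Gamma$ lie in $\Omega$.*

1. *If $\gamma$ is embedded, then $\gamma\in\Gamma(k)$.*
2. *If $\gamma\in\Gamma(k)$, then $\gamma$ is narrow.*

*Proof of part 1.* On the triangle $0\le s\le t\le\ell$, consider $(\gamma(t)-\gamma(s))/(t-s)$, extended by $\gamma'$ on the diagonal. This function is continuous and nowhere zero. So it has a continuous argument $\Phi$ with $\Phi(0,0)=a$, and $\theta(s)=\Phi(s,s)$ is the angle of $\gamma$.

The region $\Omega$ lies between the vertical lines through $x$ and $y$. So the function has nonnegative real part on the sides $s=0$ and $t=\ell$, and $\Phi$ stays in $[-\pi/2,\pi/2]$ along them. Hence $\theta(\ell)=b$, and $\gamma\in\Gamma(k)$.

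*Proof of part 2.* Let $S_+$ and $S_-$ be the two-arc curves starting at $0$ whose angles run $a\to\delta\to a$ and $a\to-\delta\to a$. One of them may be a single point. The concatenations $S_+S_-$ and $S_-S_+$ are graphs of types LRL and RLR. Both have end angles $a$ and displacement

$$2\int_{-\delta}^\delta e^{i\varphi}\,d\varphi=p.$$

So they have the same end points and end directions as the extended graphs $w_\pm^*$. By Lemma 3(3), $w_\pm^*$ lie between them. The path $\gamma^*$ is obtained from $\gamma$ by appending the same arc as for $w_\pm$, so it also lies between them.

Every point $z$ between these two graphs is a sum $z_++z_-$ with $z_\pm\in S_\pm$. To see this, parametrise $S_+$ and $S_-$ by abscissa. The pairs with $\operatorname{Re}(z_++z_-)=\operatorname{Re}z$ form a segment in the parameter rectangle. At one end of this segment the sum lies on $S_+S_-$, and at the other it lies on $S_-S_+$. The intermediate value theorem gives a pair with sum $z$.

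Consequently, any chord $d$ of $\gamma^*$ is a chord of $S_+$ plus a chord of $S_-$, each taken in one of its two directions. Each $S_\pm$ runs through its interval of angles twice. Therefore

$$d=\int_{-\delta}^\delta g(\varphi)e^{i\varphi}\,d\varphi,\tag{6}$$

where $g$ is real, $|g|\le2$, and $g$ does not change sign on $[-\delta,a)$.

The angle of $\gamma^*$ starts and ends at $a$. Suppose its maximum $M$ exceeds $\delta$, and put $\alpha=\max(a,M-\pi)$. From a point where the maximum is attained, go backwards and forwards until the angle first equals $\alpha$. Apply (2) to this piece and (6) to its chord. Since a sinusoid is a real linear function of $e^{i\varphi}$, we obtain

$$\int_{-\delta}^\delta gf\ \ge\ 2\int_\alpha^Mf\qquad\text{for }f(\varphi)=\sin(\varphi-\alpha)\text{ and for }f(\varphi)=\sin(M-\varphi).\tag{7}$$

Each of the following three cases contradicts (7).

- **$M\ge a+\pi$.** The right side is 4. The left side is at most $2\int_{-\delta}^\delta|f|$, which is less than 4 because $2\delta<\pi$.

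- **$M<a+\pi$ and $g\ge0$ on $[-\delta,a)$.** Here $\alpha=a$. Take $f=\sin(\varphi-a)$, which is nonpositive on $[-\delta,a]$. The left side is at most $2\int_a^\delta f<2\int_a^Mf$.

- **$M<a+\pi$ and $g\le0$ on $[-\delta,a)$.** Again $\alpha=a$. Take $f=\sin(M-\varphi)$. Within $[-\delta,a)$, the product $gf$ can be positive only on the possibly empty interval $[-\delta,M-\pi]$. Translation by $\pi$ carries this interval to $[\pi-\delta,M]$ and preserves $|f|$. So the left side is at most $2\int_Ef$, where $E=[a,M]\setminus(\delta,\pi-\delta)$. This is less than $2\int_a^Mf$, because $M>\delta$ and $\delta<\pi/2$.

Hence $\max\theta\le\delta$. By reflection, $\min\theta\ge-\delta$. So $\gamma$ is narrow. ∎

This completes the proof of the theorem.
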